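\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ho}{H^1_0(\Omega)}
\newcommand{\ap}{a^+}
\newcommand{\am}{a^-}
\newcommand{\bu}{\underline{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}_\mu}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Multibump solutions of every admissible sign pattern for an
indefinite nonhomogeneous elliptic problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
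\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent For large $\mu$ we find solutions in $\ho$ of
$$
-\Delta u=\ap[\lambda u+f(x,u)]-\mu\am g(x,u)
$$
whose limit as $\mu\to+\infty$ is zero, positive, negative or nodal, as
prescribed, on each component of the region where $a\geq0$. The number
$\lambda$ is only required to lie below the first eigenvalue of those
components that carry a bump of one sign, and this restriction is necessary.
The function $f$ is superlinear and subcritical, but it need not be
differentiable or satisfy a monotonicity condition. The growth of $g$ is
arbitrary. If $f(x,u)/|u|$ is nondecreasing, all the bumps can be taken of
least energy. An example shows that this last conclusion is false without
monotonicity.

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=\ap[\lambda u+f(x,u)]-\mu\am g(x,u)&\mbox{in }\Omega,\\
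u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
for large $\mu>0$. Here $\Omega\subset\R^N$, $N\geq1$, is open and bounded,
$\lambda\in\R$, $a\in L^\infty(\Omega)$ and $a^\pm=\max\{\pm a,0\}$. We are
given pairwise disjoint connected open sets
$\omega_1,\dots,\omega_m\subset\Omega$, and we put
$$
\Omega^+=\omega_1\cup\dots\cup\omega_m,\qquad\Omega^-=\Omega\setminus\Omega^+.
$$
The functions $f$ and $g$ are Carath\'eodory functions on $\Omega^+\times\R$
and $\Omega^-\times\R$, and $F$ and $G$ are their primitives in $u$ vanishing
at $u=0$. We fix $2<p<2^*$, where $2^*=2N/(N-2)$ if $N\geq3$ and $2^*=+\infty$
otherwise. The following hypotheses are in force throughout. They are required
for almost every $x$, with constants independent of $x$.
\begin{enumerate}
\item[(H1)] $a\geq0$ and $a\not\equiv0$ in each $\omega_i$, and $a<0$ in
$\Omega^-$. If $u\in\ho$ vanishes a.e.\ in $\Omega^-$, then
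$u|_{\omega_i}\in H^1_0(\omega_i)$ for each $i$.
\item[(H2)] $|f(x,u)|\leq C_0(|u|+|u|^{p-1})$, and $f(x,u)/u\to0$ as $u\to0$.
\item[(H3)] $uf(x,u)>0$ for $u\neq0$, and $F(x,u)/u^2\to+\infty$ as
$|u|\to\infty$.
\item[(H4)] There are $k_1,k_2>0$ such that, for $u\in\R$ and $0\leq t\leq1$,
$$
t^2uf(x,u)-2F(x,tu)\leq k_1[uf(x,u)-2F(x,u)]+k_2.
$$
\item[(H5)] $ug(x,u)>0$ for $u\neq0$, and $g$ is bounded on
$\Omega^-\times[-M,M]$ for every $M$.
\end{enumerate}
The next condition is assumed only where we say so.
\begin{enumerate}
\item[(M)] $u\mapsto f(x,u)/|u|$ is nondecreasing on $(-\infty,0)$ and on
$(0,+\infty)$.
\end{enumerate}

The second part of (H1) holds if $\Omega^+$ is a Lipschitz open set. The limits
in (H2) and (H3) need not be uniform in $x$. Hypothesis (H4) serves only to
bound Cerami sequences. It follows from the Ambrosetti--Rabinowitz condition at
infinity ($\theta F\leq uf$ for large $|u|$, with $\theta>2$), which gives
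$uf\leq\frac{\theta}{\theta-2}(uf-2F)$ for large $|u|$. It also follows from
(M); see (\ref{mono}). For instance, $f$ may be $u\log(1+|u|)$, or
$|u|^{p-2}u(1+\delta\sin u)$ with $0<\delta<1-2/p$, and $g$ may be $e^u-1$ or
$u/(1+u^2)$.

We use the inner product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ on
$\ho$, with norm $\|\cdot\|$, and regard $H_i=H^1_0(\omega_i)$ as a subspace of
$\ho$. The variable $x$ will usually be omitted. The limit problems associated
with (\ref{P}) are
\begin{equation}\label{L}
-\Delta v=\ap[\lambda v+f(v)]\quad\mbox{in }\omega_i,\qquad v\in H_i.
\end{equation}
Their solutions are the critical points of
$$
J_i(v)=\frac12\|v\|^2-\frac\lambda2\int\ap v^2-\int\ap F(v),\qquad v\in H_i.
$$
Each solution of (\ref{L}) is of one of four \emph{types}: zero, positive,
negative or nodal. A \emph{pattern} is a list
$\sigma=(\sigma_1,\dots,\sigma_m)$ of types. Let $\lambda_1(\omega_i)$ be the
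first eigenvalue of $-\Delta v=l\ap v$ in $H_i$. We call $\sigma$
\emph{admissible} if
$$
\lambda<\lambda_1(\omega_i)\quad\mbox{whenever $\sigma_i$ is positive or negative.}
$$
We prove the following.

\begin{Thm}\label{main}
Let $\lambda\in\R$ and let $\sigma$ be an admissible pattern.
\begin{enumerate}
\item[{\rm(i)}] There is $\check\mu$ such that, for $\mu>\check\mu$, problem
{\rm(\ref{P})} has a weak solution $u_\mu\in\ho\cap L^\infty(\Omega)$ with the
following property. Every sequence $\mu_n\to+\infty$ has a subsequence along
which $u_{\mu_n}\to u$ in $\ho$, where $u=0$ in $\Omega^-$ and each
$u|_{\omega_i}$ is a solution of {\rm(\ref{L})} of type $\sigma_i$.
\item[{\rm(ii)}] If {\rm(M)} holds, the $u_\mu$ can be chosen so that, for every
such limit $u$ and every $i$, the function $u|_{\omega_i}$ has least energy
among the solutions of {\rm(\ref{L})} of type $\sigma_i$.
\end{enumerate}
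If $\sigma$ is not admissible, there is no function $u$ as in {\rm(i)}.
\end{Thm}

Suppose $\lambda<\lambda_1(\omega_i)$ for exactly $k$ indices. Then there are
$4^k2^{m-k}$ admissible patterns, so (\ref{P}) has at least $2^{m+k}-1$
nontrivial solutions for large $\mu$. It is natural to ask whether (M) can also
be removed from part (ii). It cannot.

\begin{Thm}\label{counter}
Let $N=1$, $\lambda=0$, $\omega_1=(0,1)$, and suppose that
$[-d,0]\cup[1,1+d]\subset\Omega^-$ for some $d>0$. There is a function $f$, with
$f$ and $\partial f/\partial u$ continuous and with
\begin{equation}\label{AR}
|\partial f/\partial u|\leq C(1+|u|),\qquad
0<\theta F\leq uf\quad(u\neq0)
\end{equation}
for some $\theta>2$, such that the following holds. Problem {\rm(\ref{L})} has
exactly one least energy positive solution $\phi$ on $\omega_1$, and no sequence
of solutions of {\rm(\ref{P})}, with any $\mu_n>0$, converges in $\ho$ to a
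function equal to $\phi$ in $\omega_1$ and to zero in $\Omega^-$.
\end{Thm}

We also determine the values of $\lambda$ for which there are positive
multibump solutions. Put $\Lambda_1=\min_i\lambda_1(\omega_i)$.

\begin{Cor}\label{pos}
If $\lambda<\Lambda_1$ and each $\sigma_i$ is zero or positive, the solutions in
Theorem~{\rm\ref{main}} can be taken nonnegative. If, in addition, $\Omega$ is
connected and $g(x,u)\leq Cu$ for $0\leq u\leq1$, then {\rm(\ref{P})} has at
least $2^m-1$ positive solutions for large $\mu$. If $\lambda\geq\Lambda_1$, it
has no positive solution for any $\mu$.
\end{Cor}

The closest earlier result is Theorem~1.1 of Gir\~ao and Gomes \cite{GG2},
which extends their work \cite{GG1} on pure powers. It gives the conclusions of
Theorem~\ref{main} when $0\leq\lambda<\Lambda_1$, $f$ is $C^1$ in $u$ with
$\partial f/\partial u>f/u$, both $f$ and $g$ are subcritical and satisfy
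global conditions of Ambrosetti--Rabinowitz type, and $a$ is continuous and
positive on the $\omega_i$. These assumptions imply (H2)--(H5) and (M).
Theorem~\ref{main} covers the whole range of $\lambda$ in which the statement
can hold, eigenvalues included, and its existence part needs no monotonicity.
Theorem~\ref{counter} shows that the theorem of \cite{GG2} becomes false if its
monotonicity hypothesis (c) is simply deleted.

The existence of $2^m-1$ positive solutions was proved for pure powers by
Bonheure, Gomes and Habets \cite{BGH}. For general nonlinearities it was proved
by Feltrin and Zanolin \cite{FZ}, for ordinary differential equations and radial
solutions. Corollary~\ref{pos} is a result of this kind in every dimension. For
a one-dimensional result in a different regime, where the coefficient of the
linear term tends to $-\infty$, see \cite{FLS}.

There is a parallel theory for Schr\"odinger equations with a steep potential
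well. Multibump solutions were constructed there by Ding and Tanaka \cite{DT},
and nodal ones by Alves \cite{Al} and by Sato and Tanaka \cite{ST}. Bartsch and
Tang \cite{BT} allowed an indefinite linear part, with a power nonlinearity.
Bartsch and Parnet \cite{BP} treated general nonlinearities and showed that an
\emph{isolated} solution of the limit problem with nontrivial critical groups
can be continued to finite wells. We make no isolation assumption. For a single
limit problem, under the usual superlinearity conditions, the solutions that we
glue are classical: see \cite{W} for $\lambda$ below the first eigenvalue, and
the linking theorem in \cite{R} otherwise.

Without (M), minimization on a Nehari-type set is not available. Nor can we
localize the energy of each bump, since nothing is known about the structure of
the set of critical values of $J_i$. We therefore control only the total energy,
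and we preserve the type of each bump by means of barriers. These are
hypersurfaces on which one can decrease both $J_i$ and the function that defines
the hypersurface. For $\lambda<\lambda_1(\omega_i)$ they bound neighborhoods of
the positive and negative cones, an idea found for example in \cite{BLW}; the
linking produced by two such neighborhoods is as in \cite{LLW}. For
$\lambda\geq\lambda_1(\omega_i)$ we use a level set of the quadratic part of
$J_i$. The gradient flow need not cross it in the right direction, but another
descending flow does. The barriers enclose possibly unbounded analogues of the
isolating blocks of Conley \cite{C} and of the Gromoll--Meyer pairs used in
\cite{BP}. The orthogonal decomposition of $\ho$ that we use is taken from
\cite{BGH,GG1,GG2}. Unlike \cite{GG2}, we use compactness arguments, and we do
not estimate $\check\mu$.

Section~\ref{s2} constructs a block for each type of solution of (\ref{L}).
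Section~\ref{s3} glues the blocks and proves Theorem~\ref{main} and
Corollary~\ref{pos}. Theorem~\ref{counter} is proved in Section~\ref{s4}. The
Appendix contains the proofs of two lemmas of a standard nature.

\section{Blocks and estimates for the limit problems}\label{s2}

In this section $i$ is fixed, and we write $\omega$, $H$, $J$ and $\lambda_1$
for $\omega_i$, $H_i$, $J_i$ and $\lambda_1(\omega_i)$. We set
$v^\pm=\max\{\pm v,0\}$ and
$$
Q(v,z)=\langle v,z\rangle-\lambda\int\ap vz,\qquad Q(v)=Q(v,v),\qquad
|v|_q=\Bigl(\int\ap|v|^q\Bigr)^{1/q}.
$$
Note the weight in $|\cdot|_q$. Let $Y$ be the span of the eigenfunctions of
$-\Delta v=l\ap v$ in $H$ with $l\leq\lambda$, and let $Z$ be its orthogonal
complement in $H$. The space $Y$ has finite dimension, and $Y=\{0\}$ exactly
when $\lambda<\lambda_1$. The spaces $Y$ and $Z$ are also orthogonal for $Q$ and
in $L^2(\ap dx)$. We have $Q\leq0$ on $Y$ and, for some $C_1$,
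\begin{equation}\label{coer}
\|z\|^2+|z|_p^2\leq C_1Q(z)\qquad\mbox{for }z\in Z.
\end{equation}

Let $V(v)=f(v)/v\geq0$, with $V(v)=0$ where $v=0$. By (H2), the Nemytskii
operator $V$ is continuous from $L^p(\ap dx)$ to $L^{p/(p-2)}(\ap dx)$. Thus
\begin{equation}\label{Vsmall}
|V(v)|_{p/(p-2)}\to0\qquad\mbox{as }|v|_p\to0.
\end{equation}
By H\"older's inequality we can fix $0<\rho<1$ such that
\begin{equation}\label{rho}
|v|_p\leq\rho\quad\Longrightarrow\quad
\int\ap V(v)|z_1z_2|\leq\frac1{2C_1}|z_1|_p|z_2|_p\quad
\mbox{for all }z_1,z_2\in H.
\end{equation}

The first lemma accounts for the admissibility condition.

\begin{Lem}\label{picone}
Suppose $u\in H^1(\omega)$ is a weak solution of $-\Delta u=\ap[\lambda u+f(u)]$
in $\omega$ which is not zero and does not change sign. Then $|u|>0$ in $\omega$
and $\lambda<\lambda_1$.
\end{Lem}
\begin{proof}
The function $w=|u|$ solves $-\Delta w=\ap[\lambda+V(u)]w$, so it is positive by
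the strong maximum principle. Test with $\varphi^2/(w+\delta)$, where
$\varphi\in C_c^\infty(\omega)$, and let $\delta\downarrow0$. This gives
$Q(\varphi)\geq\int\ap V(u)\varphi^2$, and by density the inequality holds for
all $\varphi\in H$. If $\varphi$ is a first eigenfunction, the right-hand side is
positive and the left-hand side equals $(\lambda_1-\lambda)\int\ap\varphi^2$.
\end{proof}

We now define the objects to be glued.

\begin{Def}\label{block}
Let $\cE$ and $\cX\neq\emptyset$ be finite sets of $C^1$ functions $H\to\R$,
called entrance and exit barriers, and put
\begin{align*}
\cN&=\{v\in H:\ \ell(v)\leq0\mbox{ for all }\ell\in\cE\},\\
\cL&=\{v\in\cN:\ \ell(v)\leq0\mbox{ for some }\ell\in\cX\},\\
\cB&=\{v\in\cN:\ \ell(v)\geq0\mbox{ for all }\ell\in\cX\}.
\end{align*}
Let $D\subset\R^n$ be a compact convex set with nonempty interior, and let
$\gamma:D\to H$ and $\psi:H\to\R^n$ be continuous. These data form a
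\emph{block} for $J$ if:
\begin{enumerate}
\item[{\rm(B1)}] $J$ is bounded below on $\cB$.
\item[{\rm(B2)}] $\gamma(D)\subset\cN$, $\gamma(\partial D)\subset\cL$, $\psi$
has no zero in $\cL$, and $\deg(\psi\circ\gamma,\operatorname{int}D,0)=1$.
\item[{\rm(B3)}] For every $c$ there are $R_0,\eta>0$ with the following
property. Suppose that $v\in\cB$, $J(v)\leq c$, and either $\|v\|\geq R_0$ or
some barrier vanishes at $v$. Then there is $\xi\in H$ such that
$\|\xi\|\leq1+\|v\|$, $J'(v)\xi\leq-\eta$, and $\ell'(v)\xi<0$ for every barrier
$\ell$ that vanishes at $v$.
\end{enumerate}
\end{Def}

We allow $n=0$. Then $D$ is a point, and (B2) means that $\gamma(D)\subset\cN$
and $\cL=\emptyset$.

The compactness that we need is contained in the next lemma, which is proved in
the Appendix.

\begin{Lem}\label{cerami}
{\rm(i)} If $\|v_n\|\to\infty$ and $v_n/\|v_n\|\rightharpoonup z$ in $H$, with
$\ap z\not\equiv0$, then $J(v_n)\to-\infty$.

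{\rm(ii)} If $J(v_n)$ is bounded above and $(1+\|v_n\|)\|J'(v_n)\|\to0$, then
$(v_n)$ has a convergent subsequence.
\end{Lem}

By part (ii), the critical values of $J$ are bounded below. By (\ref{coer}) and
(H2), we can then fix $K>0$ such that $J>-K$ at every critical point and on the
set
\begin{equation}\label{K}
\begin{array}{ll}
\{v\in H:\ |v^+|_p^p\leq2,\ |v^-|_p^p\leq2\}&\mbox{if }\lambda<\lambda_1,\\[1mm]
\{v\in Z:\ Q(v)\leq2\}&\mbox{if }\lambda\geq\lambda_1.
\end{array}
\end{equation}
Using (ii) again, for every $c$ there are $R_0,\eta_0>0$ such that
\begin{equation}\label{far}
(1+\|v\|)\|J'(v)\|\geq\eta_0\quad\mbox{if }J(v)=-K,
\mbox{ or if }J(v)\leq c\mbox{ and }\|v\|\geq R_0.
\end{equation}
The function $J+K$ will be an exit barrier of all our blocks, so (B1) will
always hold.

Below the first eigenvalue, the four types correspond to the four ways of
declaring two given barriers to be entrance or exit barriers.

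\begin{Lem}\label{below}
Let $\lambda<\lambda_1$. Fix a type, and let $\Sigma\subset\{+,-\}$ be the set
of signs taken by functions of that type. Let $e\in H$ satisfy
$\ap e^s\not\equiv0$ for $s\in\Sigma$. Then there is a block such that the
critical points of $J$ in $\cB$ are exactly the solutions of the given type, and
$$
\gamma(D)\subset\Bigl\{\sum_{s\in\Sigma}s\,t_se^s:\ t_s\geq0\Bigr\}.
$$
\end{Lem}
\begin{proof}
The functions $\ell_s(v)=|v^s|_p^p-\rho^p$, $s\in\{+,-\}$, are convex and of
class $C^1$. Take
$$
\cE=\{\ell_s:\ s\notin\Sigma\},\qquad
\cX=\{\ell_s:\ s\in\Sigma\}\cup\{J+K\}.
$$
Here $Z=H$, so $Q$ is an equivalent inner product on $H$. Define $A:H\to H$ by
$Q(Av,z)=\int\ap f(v)z$ for all $z\in H$. Then $J'(v)z=Q(v-Av,z)$, and
$\|J'(v)\|$ is comparable to $\|v-Av\|$. If $|v^s|_p\leq\rho$, then (H3) and
(\ref{rho}) give
$$
Q((Av)^s)=s\int\ap f(v)(Av)^s\leq\int\ap V(sv^s)\,v^s(Av)^s
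\leq\frac1{2C_1}|v^s|_p\,|(Av)^s|_p.
$$
Together with (\ref{coer}), this shows that
\begin{equation}\label{contr}
|v^s|_p\leq\rho\quad\Longrightarrow\quad|(Av)^s|_p\leq\tfrac12|v^s|_p.
\end{equation}
If $v=Av$ and $\ell_s(v)\leq0$, it follows that $|v^s|_p=0$, then that
$Q(v^s)=0$, and so $v^s=0$. Thus, at a critical point, $\ell_s(v)<0$ if $v^s=0$
and $\ell_s(v)>0$ otherwise. This identifies the critical points in $\cB$.

We check (B3). If $\ell_s(v)=0$, then (\ref{contr}) and convexity give
$$
|v-Av|_p\geq|v^s-(Av)^s|_p\geq\rho/2,\qquad
\ell_s'(v)(Av-v)\leq\ell_s(Av)-\ell_s(v)<0.
$$
By this and (\ref{far}), the quantity $(1+\|v\|)\|v-Av\|$ is at least some
$\eta_1>0$ at all the points considered in (B3). The vector
$\xi=(1+\|v\|)(Av-v)/\|Av-v\|$ satisfies $J'(v)\xi\leq-\eta_1/C_1$, and so it has
the required properties.

For (B2), take
$$
D=[0,T]^\Sigma,\qquad\gamma(t)=\sum_{s\in\Sigma}s\,t_se^s,\qquad
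\psi(v)=\bigl(|v^s|_p^p-2\rho^p\bigr)_{s\in\Sigma}.
$$
Clearly $\gamma(D)\subset\cN$. On the face $t_s=0$ we have
$\ell_s(\gamma(t))<0$. On the face $t_s=T$ we have $J(\gamma(t))\leq-K$ if $T$
is large, by Lemma~\ref{cerami}(i). A zero of $\psi$ in $\cN$ lies in the set
(\ref{K}) and has $\ell_s>0$ for $s\in\Sigma$, so it is not in $\cL$. Finally,
$\psi(\gamma(t))=(t_s^p|e^s|_p^p-2\rho^p)_{s\in\Sigma}$ has degree one for large
$T$.
\end{proof}

A function $e$ as in the lemma exists, because $\omega$ contains two disjoint
balls that meet $\{a>0\}$ in sets of positive measure.

For $\lambda\geq\lambda_1$ only two types occur, by Lemma~\ref{picone}. They are
separated by a level set of $Q$.

\begin{Lem}\label{above}
Let $\lambda\geq\lambda_1$.

{\rm(i)} There is a block such that zero is the only critical point of $J$ in
$\cB$, and $\gamma(D)\subset Y$.

{\rm(ii)} Let $e\in Z$ satisfy $\ap e\not\equiv0$. There is a block such that
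the critical points of $J$ in $\cB$ are exactly the nodal solutions, and
$\gamma(D)\subset Y+[0,+\infty)e$.
\end{Lem}
\begin{proof}
The set $S=\{v\in H:\ Q(v)\leq1,\ J(v)\geq-K\}$ is bounded. Indeed, suppose
$v_n\in S$, $\|v_n\|\to\infty$ and $v_n/\|v_n\|\rightharpoonup z$. Then
$\lambda\int\ap z^2\geq1$, and Lemma~\ref{cerami}(i) gives a contradiction. By
the compactness of the embedding in $L^p$, (H2) and (H3), there are
$\kappa,C_2>0$ such that
\begin{align}
\int\ap f(v)v&\geq\kappa&&\mbox{for $v\in S$ with }|v|_p\geq\rho,\label{kappa}\\
\Bigl|\int\ap f(v)\zeta\Bigr|&\leq C_2\|\zeta\|&&\mbox{for $v\in S$ and }
\zeta\in H.\nonumber
\end{align}
Choose $0<\eps<\min\{1,\kappa\}$ with $2C_2\sqrt{C_1\eps}\leq\kappa/2$. Take
$$
\begin{array}{lll}
\cE=\{Q-\eps\},&\cX=\{J+K\}&\mbox{in case (i)},\\
\cE=\emptyset,&\cX=\{Q-\eps,\ J+K\}&\mbox{in case (ii)}.
\end{array}
$$
Write $v=y+z$ with $y\in Y$ and $z\in Z$. If $|v|_p\leq\rho$, then (\ref{rho})
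and (\ref{coer}) give
\begin{align}
J'(v)(y-z)&=Q(y)-Q(z)+\int\ap V(v)(z^2-y^2)\nonumber\\
&\leq-\frac12Q(z)-\int\ap V(v)y^2.\label{refl}
\end{align}

Let $v$ be a critical point with $Q(v)\leq\eps$. Then $v\in S$ and
$\int\ap f(v)v=Q(v)<\kappa$, so $|v|_p<\rho$ by (\ref{kappa}). Now (\ref{refl})
gives $z=0$ and $\int\ap f(v)v=0$. Hence $\ap v=0$, and (\ref{L}) gives $v=0$.
Thus $Q>\eps$ at every nonzero critical point. This identifies the critical
points in $\cB$ in both cases.

We check (B3). If $Q(v)\neq\eps$, only the barrier $J+K$ can vanish at $v$, and
by (\ref{far}) a multiple of $-\nabla J(v)$ will do. Let now $v\in\cB$ and
$Q(v)=\eps$, so that $v\in S$ and $Q(z)\geq\eps$. If $|v|_p\leq\rho$, take
$\xi=y-z$. Then $\|\xi\|=\|v\|$ and, by (\ref{refl}),
$$
Q(v,\xi)=Q(y)-Q(z)\leq-\eps,\qquad J'(v)\xi\leq-\eps/2.
$$
If $|v|_p>\rho$, take $\xi=v-\tau z$ with $\tau=2\eps/Q(z)\in(0,2]$. Then
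$\|\xi\|\leq\|v\|$ and $Q(v,\xi)=-\eps$. Moreover
$\|\tau z\|\leq2\sqrt{C_1\eps}$ by (\ref{coer}), and so
$$
J'(v)\xi=-\eps-\int\ap f(v)v+\int\ap f(v)\,\tau z\leq-\kappa/2.
$$
Since $Q'(v)\xi=2Q(v,\xi)$, this proves (B3).

For (B2), let $Y_T$ be the closed ball of radius $T$ in $Y$. Take
$$
\begin{array}{llll}
D=Y_T,&\gamma(y)=y,&\psi(v)=y&\mbox{in case (i)},\\
D=Y_T\times[0,T],&\gamma(y,t)=y+te,&\psi(v)=(y,Q(z)-2\eps)&\mbox{in case (ii)}.
\end{array}
$$
As $Q\leq0$ on $Y$, we have $\gamma(D)\subset\cN$ in case (i), and the face
$t=0$ is mapped into $\cL$ in case (ii). On the rest of $\partial D$ we have
$J\circ\gamma\leq-K$ for large $T$. This follows from Lemma~\ref{cerami}(i),
because $|y+te|_2^2=|y|_2^2+t^2|e|_2^2>0$ for $(y,t)\neq0$. A zero of $\psi$ in
$\cN$ lies in the set (\ref{K}), and in case (ii) it satisfies $Q=2\eps$. So it
is not in $\cL$. The map $\psi\circ\gamma$ is the identity in case (i) and is
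$(y,t^2Q(e)-2\eps)$ in case (ii). Its degree is one for large $T$.
\end{proof}

In (ii) one may take for $e$ any eigenfunction with eigenvalue greater than
$\lambda$.

The last lemma of this section is needed only for Theorem~\ref{main}(ii). It is
a version of an inequality of Szulkin and Weth \cite{SW}.

\begin{Lem}\label{SWlem}
Assume {\rm(M)}. If $e\in H$ and $J'(e)$ vanishes on $Y+\R e$, then
$J(te+y)\leq J(e)$ for all $t\geq0$ and $y\in Y$.
\end{Lem}
\begin{proof}
By (M), $f(s)/s$ is a nondecreasing function of $|s|$ on each half-line. Hence,
for real numbers $s$ and $s'$,
\begin{equation}\label{mono}
F(s')-F(s)\geq\tfrac12V(s)(s'^2-s^2)\qquad\mbox{if }ss'\geq0.
\end{equation}
Put $w=te+y$. Since $Q(e)=\int\ap V(e)e^2$ and $Q(e,y)=\int\ap V(e)ey$, we have
$$
J(w)-J(e)=\frac12Q(y)+\int\ap\Bigl[\frac12V(e)(w^2-y^2-e^2)+F(e)-F(w)\Bigr].
$$
Where $ew\geq0$, the bracket is nonpositive by (\ref{mono}). Where $ew<0$, it is
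nonpositive because $|y|\geq|w|$, $F(e)\leq\frac12V(e)e^2$ and $F(w)\geq0$.
Finally, $Q(y)\leq0$.
\end{proof}

\section{Existence of multibump solutions}\label{s3}

Let $P_i$ be the orthogonal projection of $\ho$ onto $H_i$, and put
$\bu=u-\sum_iP_iu$. The spaces $H_i$ are mutually orthogonal. We have $u=\bu$ in
$\Omega^-$ and $u=P_iu+\bu$ in $\omega_i$.

Until the proof of Theorem~\ref{main} we assume that $g$ is bounded. Then
$$
I_\mu(u)=\frac12\|u\|^2-\int\ap\Bigl[\frac\lambda2u^2+F(u)\Bigr]+\mu\int\am G(u)
$$
is of class $C^1$ on $\ho$, and $\nabla I_\mu$ is a compact perturbation of the
identity. Fix a block for each $J_i$, marked with the index $i$. Put
$$
c_*=\sum_{i=1}^m\max_{D_i}J_i\circ\gamma_i
$$
and, for $R>0$, consider the closed bounded set
$$
\cR=\bigl\{u:\ P_iu\in\cB_i\mbox{ and }\|P_iu\|\leq R\mbox{ for all }i,\quad
\|\bu\|\leq R,\quad I_\mu(u)\leq c_*\bigr\}.
$$
On this set the problem almost splits into the limit problems.

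\begin{Lem}\label{split}
Fix $R$. As $\mu\to+\infty$, uniformly for $u\in\cR$, we have
$\|\bu\|_{L^p(\Omega)}\to0$,
\begin{equation}\label{sp0}
I_\mu(u)=\sum_iJ_i(P_iu)+\frac12\|\bu\|^2+\mu\int\am G(\bu)+o(1),
\end{equation}
\begin{equation}\label{sp1}
\sup\bigl\{|I_\mu'(u)\xi-J_i'(P_iu)\xi|:\ \xi\in H_i,\ \|\xi\|\leq1\bigr\}=o(1).
\end{equation}
\end{Lem}
\begin{proof}
Let $\mu_n\to+\infty$ and $u_n\in\mathcal R_{\mu_n}$. Along a subsequence, $u_n$
converges to some $u$, and $\bu_n$ converges to $\bu$, weakly in $\ho$, strongly
in $L^p(\Omega)$ and a.e. The sequence $\mu_n\int\am G(\bu_n)$ is bounded above.
By Fatou's lemma and (H5), $\bu=0$ a.e.\ in $\Omega^-$. By (H1), $\bu$ belongs
to $\bigoplus_iH_i$. It is also orthogonal to this space, so $\bu=0$.

Thus $u_n$ and $u_n-\bu_n$ have the same limit in $L^p(\Omega)$. The error in
(\ref{sp0}) is
$$
\int\ap\Bigl[\frac\lambda2\bigl((u_n-\bu_n)^2-u_n^2\bigr)+F(u_n-\bu_n)-F(u_n)\Bigr],
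$$
and the difference in (\ref{sp1}) is
$\int\ap[f(u_n-\bu_n)-f(u_n)-\lambda\bu_n]\xi$. Both tend to zero by (H2), the
second uniformly for $\|\xi\|\leq1$.
\end{proof}

\begin{Prop}\label{glue}
There is $R$, depending on the blocks but not on $g$, such that $I_\mu$ has a
critical point in $\cR$ for all large $\mu$.
\end{Prop}
\begin{proof}
Let $K\geq0$ be such that $J_i\geq-K$ on $\cB_i$ for all $i$, and put
$c=|c_*|+mK+1$. Choose $R_0$ and $\eta$ so that (B3) holds with this $c$ for all
the blocks, and so that $\|\gamma_i\|\leq R_0$ on $D_i$. Set
$$
R=(2+R_0)e^{2c/\eta}+2c.
$$
Take $\mu$ so large that the error in (\ref{sp0}) is at most $1$ in absolute
value and the left-hand side of (\ref{sp1}) is at most $\eta/(4+4R)$. Then, for
$u\in\cR$,
\begin{equation}\label{apriori}
J_i(P_iu)\leq c,\qquad\|\bu\|\leq\sqrt{2c}<R,\qquad c_*-c\leq I_\mu(u)\leq c_*.
\end{equation}
Suppose that $\cR$ contains no critical point. Since $\cR$ is closed and
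bounded, there is $0<\beta\leq\eta/2$ such that $\|I_\mu'\|\geq2\beta$ on $\cR$.

We first construct a vector field. Consider these conditions on a pair
$(u,\xi)$:
\begin{enumerate}
\item[(V1)] $I_\mu'(u)\xi<-\beta$, and $I_\mu'(u)\xi<-\eta/2$ if
$\max_i\|P_iu\|\geq R_0$;
\item[(V2)] $\|P_i\xi\|<2+\|P_iu\|$ for all $i$;
\item[(V3)] $\ell'(P_iu)P_i\xi<0$ whenever $\ell$ is a barrier of the $i$th
block and $\ell(P_iu)=0$.
\end{enumerate}
For $u\in\cR$, let $\mathcal I(u)$ be the set of indices $i$ such that
$\|P_iu\|\geq R_0$ or some barrier of the $i$th block vanishes at $P_iu$. If
$\mathcal I(u)$ is empty, then $\xi=-\nabla I_\mu(u)/\|\nabla I_\mu(u)\|$
satisfies (V1)--(V3). Otherwise, for $i\in\mathcal I(u)$ let $\xi_i\in H_i$ be
given by (B3) at $P_iu$. Then $I_\mu'(u)\xi_i\leq-3\eta/4$, and
$\xi=\sum_{i\in\mathcal I(u)}\xi_i$ satisfies (V1)--(V3). In both cases
$\|\xi\|\leq m(1+R)$.

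The three conditions are open in $u$ for fixed $\xi$, and convex in $\xi$ for
fixed $u$. A locally Lipschitz partition of unity therefore gives a bounded,
locally Lipschitz vector field $X$, on an open neighborhood of $\cR$, such that
$(u,X(u))$ always satisfies (V1)--(V3).

Now put $D=D_1\times\dots\times D_m$ and
\begin{gather*}
\gamma(q)=\sum_i\gamma_i(q_i),\qquad
\Psi(u)=\bigl(\psi_1(P_1u),\dots,\psi_m(P_mu)\bigr),\\
\cL=\{u\in\ho:\ P_iu\in\cL_i\mbox{ for some }i\}.
\end{gather*}
By (B2) and the product formula for the degree,
$\gamma(\partial D)\subset\cL$, the map $\Psi$ has no zero in $\cL$, and
$\deg(\Psi\circ\gamma,\operatorname{int}D,0)=1$.

\begin{Claim}\label{exit}
If $\gamma(q)\notin\cL$, the solution of $\dot u=X(u)$, $u(0)=\gamma(q)$,
reaches $\cL$ at a finite first time $\tau(q)$, and it stays in $\cR$ up to that
time.
\end{Claim}

To see this, note that $I_\mu(\gamma(q))=\sum_iJ_i(\gamma_i(q_i))\leq c_*$, so
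$\gamma(q)\in\cR\setminus\cL$. Let $\tau$ be the supremum of the $t\geq0$ such
that the solution exists on $[0,t]$ and lies in $\cR\setminus\cL$ there. By (V1)
and (\ref{apriori}), $\tau\leq c/\beta$. Since $X$ is bounded and $\cR$ is
closed, the solution extends beyond $\tau$, and $u(\tau)\in\cR$.

Again by (V1) and (\ref{apriori}), the set of $t\in[0,\tau]$ at which
$\max_i\|P_iu(t)\|\geq R_0$ has measure at most $2c/\eta$. By (V2), the function
$\log(2+\|P_iu(t)\|)$ is Lipschitz with constant one. Since
$\|P_iu(0)\|\leq R_0$, it follows that
$$
\|P_iu(\tau)\|\leq(2+R_0)e^{2c/\eta}<R.
$$
Also $\|\bu(\tau)\|<R$ by (\ref{apriori}), the energy is decreasing, and by (V3)
any entrance barrier that vanishes at time $\tau$ is negative just afterwards.
So, if $u(\tau)$ were not in $\cL$, the solution would remain in
$\cR\setminus\cL$ beyond $\tau$. This proves the claim.

Put $\tau(q)=0$ if $\gamma(q)\in\cL$. We check that $\tau$ is continuous on $D$.
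Let $b(u)$ be the minimum of $\ell(P_iu)$ over all $i$ and all $\ell\in\cX_i$.
If $b(\gamma(q))<0$, then $\tau=0$ near $q$. Otherwise $\gamma(q)\in\cR$, and
along the trajectory $b$ is positive for $0\leq t<\tau(q)$ and zero at
$t=\tau(q)$. By (V3) it is negative for $t$ slightly larger than $\tau(q)$.
Continuous dependence on the initial value now gives the continuity of $\tau$ at
$q$.

Let $\tilde\gamma(q)$ be the point reached from $\gamma(q)$ at time $\tau(q)$.
Then $\tilde\gamma:D\to\cL$ is continuous and agrees with $\gamma$ on
$\partial D$. Hence $\Psi\circ\tilde\gamma$ has degree one and has no zero, which
is absurd. (If $D$ is a point, then $\cL=\emptyset$, and Claim~\ref{exit} is
already a contradiction.)
\end{proof}

To pass to unbounded $g$ we use the following bound, proved in the Appendix.

\begin{Lem}\label{sup}
For every $R'$ there is $M>0$, independent of $\mu>0$ and of the bounded function
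$g$ satisfying {\rm(H5)}, such that each critical point $u$ of $I_\mu$ with
$\|u\|\leq R'$ satisfies $\|u\|_{L^\infty(\Omega)}\leq M$.
\end{Lem}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The statement on patterns that are not admissible follows from
Lemma~\ref{picone}. Let $\sigma$ be admissible.

(i) By Lemmas~\ref{below} and~\ref{above}, each $J_i$ has a block such that the
critical points in $\cB_i$ are exactly the solutions of type $\sigma_i$. Let $R$
be given by Proposition~\ref{glue}, and let $M$ be given by Lemma~\ref{sup} for
$R'=(m+1)R$. Replace $g(x,u)$ by $g(x,\max\{-M,\min\{u,M\}\})$, which is bounded
and satisfies (H5). For large $\mu$, Proposition~\ref{glue} yields a critical
point $u_\mu\in\cR$ of the corresponding functional. Since $|u_\mu|\leq M$, it
solves the original problem.

The identity $I_\mu'(u_\mu)\bu_\mu=0$, (H5) and Lemma~\ref{split} give
$$
\|\bu_\mu\|^2\leq\int\ap[\lambda u_\mu+f(u_\mu)]\,\bu_\mu\to0
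\qquad\mbox{as }\mu\to+\infty.
$$
The functions $P_iu_\mu$ are bounded in $H_i$, and $J_i'(P_iu_\mu)\to0$ by
(\ref{sp1}). By Lemma~\ref{cerami}(ii), every sequence $\mu_n\to+\infty$ has a
subsequence along which each $P_iu_{\mu_n}$ converges to a critical point $v_i$
of $J_i$. As $\cB_i$ is closed, $v_i$ is of type $\sigma_i$. Thus
$u_{\mu_n}\to v_1+\dots+v_m$ in $\ho$, which proves (i). By (\ref{sp0}) we also
have
\begin{equation}\label{total}
\sum_iJ_i(v_i)\leq c_*.
\end{equation}

(ii) The set of solutions of (\ref{L}) of type $\sigma_i$ is nonempty by (i). It
is closed, being the set of critical points in $\cB_i$, and $J_i$ is bounded
below on it. By Lemma~\ref{cerami}(ii), it contains an element $e_i$ of least
energy. We choose new blocks so that
\begin{equation}\label{tight}
\max_{D_i}J_i\circ\gamma_i\leq J_i(e_i).
\end{equation}

If $\sigma_i$ is zero, then $\gamma_i(D_i)\subset Y$, where $J_i\leq0$. So
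(\ref{tight}) holds.

Suppose $\sigma_i$ is not zero and $\lambda<\lambda_1(\omega_i)$. For
$s\in\Sigma$ we have $\int\ap V(e_i)(e_i^s)^2=Q(e_i^s)>0$, so Lemma~\ref{below}
applies with $e=e_i$. Lemma~\ref{SWlem} applies to each $se_i^s$, and hence
$$
J_i\Bigl(\sum_{s\in\Sigma}s\,t_se_i^s\Bigr)=\sum_{s\in\Sigma}J_i(s\,t_se_i^s)
\leq\sum_{s\in\Sigma}J_i(se_i^s)=J_i(e_i).
$$

Suppose finally that $\sigma_i$ is nodal and $\lambda\geq\lambda_1(\omega_i)$.
Let $e$ be the component of $e_i$ in $Z$. Since $Q(e_i)>0$, we have
$\int\ap f(e_i)e=Q(e_i,e)=Q(e)>0$, so $\ap e\not\equiv0$. We use
Lemma~\ref{above}(ii) with this $e$. As $Y+[0,+\infty)e=Y+[0,+\infty)e_i$,
Lemma~\ref{SWlem} gives (\ref{tight}).

Repeat the proof of (i) with the new blocks. By (\ref{total}) and (\ref{tight}),
$\sum_iJ_i(v_i)\leq\sum_iJ_i(e_i)$. On the other hand, $J_i(v_i)\geq J_i(e_i)$
for each $i$, because $v_i$ is a solution of type $\sigma_i$. So equality holds
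for each $i$.
\end{proof}

For large $\mu$, the solutions attached to two different patterns are distinct.
Otherwise they would have a common limit along some sequence $\mu_n\to+\infty$.

\begin{proof}[\bf Proof of Corollary~\ref{pos}]
The last assertion follows from Lemma~\ref{picone}. Let $\lambda<\Lambda_1$.
Redefine $g(x,u)=u$ for $u<0$, which preserves (H5), and apply
Theorem~\ref{main}. It is enough to show that $u_\mu\geq0$ for large $\mu$, for
then $u_\mu$ solves the original problem. All the limits are nonnegative, so
$|u_\mu^-|_p\to0$.

Suppose that $u_{\mu_n}^-\neq0$ for some $\mu_n\to+\infty$, and put
$z_n=u_{\mu_n}^-/\|u_{\mu_n}^-\|$. Testing the equation with $u_{\mu_n}^-$ and
using (\ref{Vsmall}), we get
$$
1+\mu_n\int\am z_n^2=\lambda\int\ap z_n^2+o(1).
$$
A weak limit point $z$ of $(z_n)$ vanishes in $\Omega^-$, so it belongs to
$\bigoplus_iH_i$ by (H1). Therefore
$1\leq\lambda\int\ap z^2\leq\max\{\lambda,0\}/\Lambda_1<1$, a contradiction.

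Under the additional hypotheses, $-\Delta u_\mu+C_\mu u_\mu\geq0$ in $\Omega$ for
some constant $C_\mu$. By the strong maximum principle, each of the $2^m-1$
nonzero patterns gives a positive solution.
\end{proof}

\section{A least energy solution that is not a limit}\label{s4}

We construct $f$ so that the least energy positive solution is degenerate and
disappears when its boundary values are raised.

\begin{proof}[\bf Proof of Theorem~\ref{counter}]
Let $\phi\in H^1_0(0,1)$ be a positive solution of $-\phi''=a\phi^2$. It is
concave and belongs to $C^1[0,1]$, and $\phi'(0)>0>\phi'(1)$. The first
eigenvalue of $-z''=\nu a\phi z$ in $H^1_0(0,1)$ is $\nu=1$, with eigenfunction
$\phi$. Let $\nu_2>1$ be the second eigenvalue.

By modifying $\log|t|$ near $t=\pm1$, we obtain an even smooth function $k$ on
$\R\setminus\{0\}$ and a number $0<t_1<1$ such that
\begin{gather*}
k(t)=\log t\ \mbox{ for positive }t\notin[1/2,2],\qquad
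|k(t)-\log t|\leq1/16\ \mbox{ for }t>0,\\
k<0\mbox{ on }(0,t_1),\qquad k(t_1)=k(1)=0,\qquad
k>0\mbox{ on }(t_1,1)\cup(1,+\infty).
\end{gather*}
For $0<\delta\leq1$, to be chosen, let $h(t)=te^{\delta k(t)}$, $h(0)=0$, and
$\Phi(t)=\int_0^th$. Define
$$
f(x,u)=\phi(x)^2\,h\bigl(u/\phi(x)\bigr)\qquad\mbox{for }x\in(0,1),
$$
and $f(x,u)=|u|u$ on the other components. The function $h$ is of class $C^1$,
with $h'(0)=0$ and $h'(t)=e^{\delta k(t)}(1+\delta tk'(t))$. Since $tk'(t)$ is
bounded, $|h'(t)|\leq C(1+|t|)$ with $C$ independent of $\delta$. Also, for
$t\neq0$,
$$
\frac{th(t)}{\Phi(t)}\geq(2+\delta)e^{-\delta/8}\geq2+\frac\delta2=:\theta.
$$
As $F(x,u)=\phi^3\Phi(u/\phi)$ on $(0,1)$, this proves (\ref{AR}). Hypotheses
(H2)--(H4) hold with $p=3$.

For $t>0$, the function $t\phi$ solves (\ref{L}) exactly when $h(t)=t$, that is,
when $t=t_1$ or $t=1$. Moreover
$$
J_1(t\phi)=\|\phi\|^2\int_0^t(s-h(s))\,ds,
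$$
so $J_1(\phi)<J_1(t_1\phi)$.

\begin{Claim}\label{unique}
If $\delta$ is small, $\phi$ is the only positive solution $u$ of
{\rm(\ref{L})} on $(0,1)$ with $J_1(u)\leq J_1(\phi)$.
\end{Claim}

Let $u$ be such a solution. By (\ref{AR}) and the inequality
$\Phi(1)\geq e^{-\delta/16}/(2+\delta)$,
$$
\frac\delta{10}\|u\|^2\leq\Bigl(\frac12-\frac1\theta\Bigr)\|u\|^2\leq J_1(u)
\leq\Bigl(\frac12-\Phi(1)\Bigr)\|\phi\|^2\leq\frac\delta3\|\phi\|^2.
$$
Hence $\|u\|\leq2\|\phi\|$. Since $|u''|\leq C(\phi^2+u^2)$, the function $u$ is
bounded in $C^1[0,1]$ independently of $\delta$. So $0\leq u/\phi\leq M$ for some
$M\geq1$ independent of $u$ and $\delta$. Fix $\delta$ so small that
$$
L:=\max_{[0,M]}|h'|\leq(eM)^\delta(1+C\delta)<\nu_2.
$$
Write $u=s\phi+z$ with $\langle z,\phi\rangle=\int a\phi^2z=0$. The number $s$ is
a weighted mean of $u/\phi$, so $s\in[0,M]$. Testing (\ref{L}) with
$z=(u/\phi-s)\phi$ gives
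$$
\|z\|^2=\int_0^1a\phi^2\,[h(u/\phi)-h(s)]\,z\leq L\int_0^1a\phi z^2
\leq\frac L{\nu_2}\|z\|^2.
$$
Thus $z=0$ and $u=s\phi$, and the comparison of energies above forces $s=1$.
This proves the claim.

Suppose now that solutions $u_n$ of (\ref{P}), with $\mu=\mu_n>0$, converge in
$\ho$ to a function equal to $\phi$ in $(0,1)$ and to zero in $\Omega^-$. The
$u_n$ belong to $C^1[-d,1+d]$ and converge uniformly. Since $u_n''$ is bounded on
$(0,1)$, we have $u_n\to\phi$ in $C^1[0,1]$.

We show that $u_n(0)>0$ for large $n$. If $u_n(0)\leq0$, then $u_n$ is negative
just to the left of $0$, because $u_n'(0)>0$. By (H5) it is concave wherever it
is negative in $(-d,0)$. Hence $u_n(-d)\leq-d\,u_n'(0)$. For large $n$ this is
impossible, since $u_n(-d)\to0$ and $u_n'(0)\to\phi'(0)>0$. In the same way,
$u_n(1)>0$ for large $n$.

The functions $u_n-t_1\phi$ are therefore positive at $0$ and $1$, and they
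converge in $C^1[0,1]$ to $(1-t_1)\phi$. So $u_n\geq t_1\phi$ on $[0,1]$ for
large $n$. Since $h(t)\geq t$ for $t\geq t_1$, we get $-u_n''\geq a\phi u_n$ in
$(0,1)$. Multiplying by $\phi$ and integrating by parts, we find
$$
0\leq\int_0^1(u_n\phi''-u_n''\phi)=u_n(1)\phi'(1)-u_n(0)\phi'(0)<0.
$$
This contradiction proves the theorem.
\end{proof}

\section{Appendix}

We prove here Lemmas~\ref{cerami} and~\ref{sup}. The argument for the first is
an adaptation of one by Jeanjean \cite{J}.

\begin{proof}[\bf Proof of Lemma~\ref{cerami}]
(i) Put $z_n=v_n/\|v_n\|$. Passing to subsequences, we may assume that
$z_n\to z$ a.e. Then $|v_n|\to\infty$ a.e.\ on $\{z\neq0\}$. Since $F\geq0$,
Fatou's lemma and (H3) give $\|v_n\|^{-2}\int\ap F(v_n)\to+\infty$, while
$\|v_n\|^{-2}Q(v_n)$ is bounded.

(ii) We have $J'(v_n)v_n\to0$. For $0\leq t\leq1$, (H4) gives
\begin{align*}
2J(tv_n)&=t^2J'(v_n)v_n+\int\ap\bigl[t^2v_nf(v_n)-2F(tv_n)\bigr]\\
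&\leq t^2J'(v_n)v_n+k_1\bigl[2J(v_n)-J'(v_n)v_n\bigr]+k_2\int\ap.
\end{align*}
Taking $t=0$, we see that $J(v_n)$ is bounded below. We also see that
$J(tv_n)\leq C$ for all $n$ and all $t\in[0,1]$.

Suppose that, along a subsequence, $\|v_n\|\to\infty$ and
$z_n=v_n/\|v_n\|\rightharpoonup z$. By (i), $\ap z=0$, and so $|z_n|_p\to0$. For
each fixed $s>0$ it follows that $J(sz_n)\to s^2/2$. But $sz_n=t_nv_n$ with
$t_n\leq1$ for large $n$, so $s^2/2\leq C$ for every $s$, which is absurd. Hence
$(v_n)$ is bounded. Since $\nabla J$ is a compact perturbation of the identity,
$(v_n)$ has a convergent subsequence.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{sup}]
Let $U\in\ho$ solve $-\Delta U=\ap|\lambda u+f(u)|$, so that $U\geq0$. Test the
equations for $\pm u$ and $U$ with $(\pm u-U)^+$ and subtract. Where this
function is positive we have $\pm u>0$, and so $\pm g(u)>0$. It follows that
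$\|(\pm u-U)^+\|^2\leq0$. Thus $|u|\leq U$.

On any bounded open set one has $\|U\|_{L^{r'}}\leq C\|\Delta U\|_{L^s}$ for
$s>1$, $1\leq r'\leq\infty$ and $1/r'>1/s-2/N$; see \cite{S}. By (H2), a bound
for $u$ in $L^r$ with $r\geq p$ therefore gives a bound in $L^{r'}$ whenever
$$
\frac1{r'}>\frac{p-1}r-\frac2N.
$$
If $N\leq2$, we start from a large $r$ and take $r'=\infty$. If $N\geq3$, we
start from $r=2^*$. Since $2/N-(p-2)/2^*>0$, each step lowers $1/r$ by a fixed
amount, and we reach $r'=\infty$ in finitely many steps. None of the constants
involves $\mu$ or $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
Alves, C.O.
Multiplicity of multi-bump type nodal solutions for a class of elliptic problems
in $\R^N$.
Topol.\ Methods Nonlinear Anal.\ 34 (2009), 231--250.

\bibitem{BLW}
Bartsch, T.; Liu, Z.; Weth, T.
Sign changing solutions of superlinear Schr\"odinger equations.
Comm.\ Partial Differential Equations 29 (2004), 25--42.

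\bibitem{BP}
Bartsch, T.; Parnet, M.
Nonlinear Schr\"odinger equations near an infinite well potential.
Calc.\ Var.\ Partial Differential Equations 51 (2014), 363--379.
arXiv:1205.1345.

\bibitem{BT}
Bartsch, T.; Tang, Z.
Multibump solutions of nonlinear Schr\"odinger equations with steep potential
well and indefinite potential.
Discrete Contin.\ Dyn.\ Syst.\ 33 (2013), 7--26.

\bibitem{BGH}
Bonheure, D.; Gomes, J.M.; Habets, P.
Multiple positive solutions of superlinear elliptic problems with sign-changing
weight.
J.\ Differential Equations 214 (2005), 36--64.

\bibitem{C}
Conley, C.
Isolated invariant sets and the Morse index.
CBMS Regional Conference Series in Mathematics 38. Amer.\ Math.\ Soc., 1978.

\bibitem{DT}
Ding, Y.; Tanaka, K.
Multiplicity of positive solutions of a nonlinear Schr\"odinger equation.
Manuscripta Math.\ 112 (2003), 109--135.

\bibitem{FLS}
Feltrin, G.; L\'opez-G\'omez, J.; Sampedro, J.C.
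A proof of a conjecture on the multiplicity of positive solutions of an
indefinite superlinear problem.
arXiv:2501.02854.

\bibitem{FZ}
Feltrin, G.; Zanolin, F.
Multiple positive solutions for a superlinear problem: a topological approach.
J.\ Differential Equations 259 (2015), 925--963. arXiv:1512.05128.

\bibitem{GG1}
Gir\~ao, P.M.; Gomes, J.M.
Multibump nodal solutions for an indefinite superlinear elliptic problem.
J.\ Differential Equations 247 (2009), 1001--1012. arXiv:1407.1185.

\bibitem{GG2}
Gir\~ao, P.M.; Gomes, J.M.
Multibump nodal solutions for an indefinite nonhomogeneous elliptic problem.
arXiv:1407.1190.

\bibitem{J}
Jeanjean, L.
On the existence of bounded Palais--Smale sequences and application to a
Landesman--Lazer-type problem set on $\R^N$.
Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A 129 (1999), 787--809.

\bibitem{LLW}
Liu, J.; Liu, X.; Wang, Z.-Q.
Multiple mixed states of nodal solutions for nonlinear Schr\"odinger systems.
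Calc.\ Var.\ Partial Differential Equations 52 (2015), 565--586.

\bibitem{R}
Rabinowitz, P.H.
Minimax methods in critical point theory with applications to differential
equations.
CBMS Regional Conference Series in Mathematics 65. Amer.\ Math.\ Soc., 1986.

\bibitem{ST}
Sato, Y.; Tanaka, K.
Sign-changing multi-bump solutions for nonlinear Schr\"odinger equations with
steep potential wells.
Trans.\ Amer.\ Math.\ Soc.\ 361 (2009), 6205--6253.

\bibitem{S}
Stampacchia, G.
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a
coefficients discontinus.
Ann.\ Inst.\ Fourier 15 (1965), 189--258.

\bibitem{SW}
Szulkin, A.; Weth, T.
Ground state solutions for some indefinite variational problems.
J.\ Funct.\ Anal.\ 257 (2009), 3802--3822.

\bibitem{W}
Wang, Z.-Q.
On a superlinear elliptic equation.
Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire 8 (1991), 43--57.

\end{thebibliography}
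\end{document}
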